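\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\kc}{\mathcal C}
\newcommand{\Bo}{B^{\circ}}

\title[Fibred complex symplectic manifolds]{Fibred complex symplectic manifolds: the $\del\delbar$-Lemma, positivity and K\"ahler models}
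\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex symplectic manifold with $h^{0,2}(X)=1$ which fibres over a projective variety. We prove that $X$ is bimeromorphic to a K\"ahler manifold if and only if it satisfies the $\del\delbar$-Lemma, and that both properties are equivalent to a condition in the cohomology ring. This extends to all dimensions the symplectic case of Miyaoka's theorem on elliptic surfaces, and it answers a question of Anthes, Cattaneo, Rollenske and Tomassini for fibred manifolds.

For Lagrangian fibrations over $\IP^n$, the first equivalence holds with no assumption on $h^{0,2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A compact complex surface with a holomorphic symplectic form is K\"ahler exactly when it satisfies the $\del\delbar$-Lemma. This was proved for elliptic surfaces by Miyaoka \cite{Miy} and later for K3 surfaces by Siu \cite{Siu}. For an elliptic surface, it amounts to saying that the fibre is not homologous to zero.

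In higher dimension, Todorov's claim that every simply connected compact complex symplectic manifold with $h^{2,0}=1$ is K\"ahler was refuted by the examples of Guan \cite{Guan} and Bogomolov \cite{Bog}. These examples are not formal \cite{RO}, so they violate the $\del\delbar$-Lemma. Flops of hyperk\"ahler manifolds satisfy the lemma and need not be K\"ahler, but they lie in Fujiki's class $\kc$.

Anthes, Cattaneo, Rollenske and Tomassini \cite{ACRT} studied the \emph{simple $\del\delbar$-complex symplectic manifolds}, that is, the compact complex symplectic manifolds with $h^{2,0}=1$ which satisfy the $\del\delbar$-Lemma. They showed that these deform just like hyperk\"ahler manifolds, and they asked whether one of them lies outside class $\kc$ \cite[\S5.1]{ACRT}. A negative answer would be the higher-dimensional form of the theorems of Miyaoka and Siu. We prove the part corresponding to Miyaoka's theorem, in the following more general setting.

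\begin{defin}
A \emph{complex symplectic manifold} is a compact connected complex manifold $X$ of dimension $2n$ with a closed non-degenerate holomorphic $2$-form $\sigma$. It is \emph{primitive} if $\dim H^2(X,\ko_X)=1$. A \emph{fibration} is a surjective holomorphic map $f\colon X\to B$ with connected fibres onto a normal projective variety with $0<\dim B<2n$. It is \emph{Lagrangian} if $\dim B=n$ and $\sigma$ vanishes on the general fibre.
\end{defin}

\begin{thm}\label{thm: main}
Let $f\colon X\to B$ be a fibration on a primitive complex symplectic manifold of dimension $2n$, and let $\ell\in H^2(X,\IR)$ be the pullback of an ample class. The following are equivalent.
\begin{enumerate}
\item $X$ is in Fujiki's class $\kc$.
\item $X$ satisfies the $\del\delbar$-Lemma.
\item $\ell$ is not in the radical of the Beauville--Bogomolov--Fujiki form.
\item $f$ is Lagrangian, and the restriction $H^2(X,\IR)\to H^2(F,\IR)$ to a general fibre is non-zero.
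\item $\ell^n\beta^n\neq0$ for some $\beta\in H^2(X,\IR)$.
\end{enumerate}
If they hold, then the general fibre is an abelian variety and $X$ has arbitrarily small deformations which are Moishezon.
\end{thm}

\begin{cor}\label{cor: question}
A simple $\del\delbar$-complex symplectic manifold which admits a non-constant holomorphic map to a projective space is in class $\kc$.
\end{cor}

Over projective space, the assumption on the Hodge numbers can be dropped.

\begin{thm}\label{thm: Pn}
A complex symplectic manifold with a Lagrangian fibration over $\IP^n$ is in class $\kc$ if and only if it satisfies the $\del\delbar$-Lemma. In that case it is simple.
\end{thm}

The closest earlier results assume that a K\"ahler manifold is given from the start. Soldatenkov and Verbitsky \cite{SV} proved that degenerate twistor deformations of a hyperk\"ahler Lagrangian fibration are K\"ahler. Abasheva \cite{Aba}, continuing her work with Rogov \cite{AR}, gave a sufficient condition for a Shafarevich--Tate twist of such a fibration to be K\"ahler, and a necessary condition for it to be in class $\kc$. Liu and Shen \cite{LS} showed that all deformations of a hyperk\"ahler manifold are in class $\kc$. In the other direction, Kurnosov and R\'ios Ortiz \cite{KRO} found that (iii) and (iv) fail for the Bogomolov--Guan manifolds. Theorem~\ref{thm: main} shows that this is the only way in which a fibred primitive manifold can fail to be in class $\kc$.

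The difficulty is that cohomology gives non-degeneracy, but no positivity. In Sections~\ref{sect: bbf} and~\ref{sect: fibrations} we see that (iii) makes the general fibre a torus with a non-degenerate Hermitian form $\theta$ of unknown signature. The main step is to show that $\theta$ is definite (Section~\ref{sect: positivity}). The inverse of $\theta$ is a pseudo-K\"ahler form on an open part of $B$. We prove that it differs from a K\"ahler form by $i\del\delbar$ of a bounded function, and apply the minimum principle. In Section~\ref{sect: twists} we then twist $X$ to a Moishezon manifold, pass to a projective model, and undo the twist on that model. Theorem~\ref{thm: Pn} is deduced in Section~\ref{sect: Pn}.

We do not settle the question of \cite{ACRT} for manifolds without a fibration, and we do not show that $X$ is bimeromorphic to a smooth hyperk\"ahler manifold. These problems are recorded in Section~\ref{sect: examples}.

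\subsection*{Notation}
Products of forms are wedge products, and we often omit $f^*$ for forms on the base. We write $H^{p,q}$ for Dolbeault cohomology and normalise $\sigma$ by $\int_X(\sigma\bar\sigma)^n=1$. A compact complex manifold is in class $\kc$ if it is bimeromorphic to a compact K\"ahler manifold. It then satisfies the $\del\delbar$-Lemma \cite{DGMS}. Under the $\del\delbar$-Lemma, Dolbeault classes have closed representatives and Hodge decomposition and symmetry hold. In particular, simple $\del\delbar$-complex symplectic manifolds are primitive.

\section{The quadratic form on a primitive manifold}\label{sect: bbf}
In this section we collect the cohomological facts that we need. For a complex symplectic manifold $X$, the Beauville--Bogomolov--Fujiki form on $H^2(X,\IC)$ is
\[q(x)=\frac n2\int_X x^2(\sigma\bar\sigma)^{n-1}+(1-n)\int_X x\,\sigma^{n-1}\bar\sigma^n\int_X x\,\sigma^n\bar\sigma^{n-1}.\]
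For closed $(1,1)$-forms $a$ and $b$, the associated bilinear form satisfies
\[2q(a,b)=n\int_X ab\,(\sigma\bar\sigma)^{n-1},\qquad q(a,\sigma)=q(a,\bar\sigma)=0.\]

\begin{lem}\label{lem: decomposition}
Let $Y$ be a compact connected complex manifold of dimension $2n$ with $h^{0,2}(Y)\leq1$, and let $\tau$ be a closed holomorphic $2$-form with $\tau^n\not\equiv0$. Then $\bar\tau$ spans $H^{0,2}(Y)$, and every closed real $2$-form $x$ is cohomologous to $\lambda\tau+\gamma+\bar\lambda\bar\tau$, where $\lambda\in\IC$ and $\gamma$ is a closed real $(1,1)$-form. Moreover, $\lambda=0$ if and only if $\int_Yx\,\tau^n\bar\tau^{n-1}=0$.
\end{lem}
\begin{proof}
The form $\bar\tau$ is $\delbar$-closed. It is not $\delbar$-exact, because $\int_Y(\tau\bar\tau)^n>0$. Hence $x^{0,2}=\bar\lambda\bar\tau+\delbar c$, and we can take $\gamma=x-\lambda\tau-\bar\lambda\bar\tau-d(c+\bar c)$. The integral in the statement equals $\bar\lambda\int_Y(\tau\bar\tau)^n$.
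\end{proof}

The non-degeneracy in the next lemma is due to Cattaneo and Tomassini \cite{CT}.

\begin{lem}\label{lem: nondegenerate}
Let $X$ be a complex symplectic manifold satisfying the $\del\delbar$-Lemma. Then $q$ is non-degenerate on $H^{1,1}(X)$, and every non-zero semipositive closed $(1,1)$-form has non-zero class.
\end{lem}
\begin{proof}
Multiplication by $\sigma^{n-1}$ is an isomorphism $\Omega^1_X\to\Omega_X^{2n-1}$, so it gives isomorphisms
\begin{equation}\label{eq: lefschetz}
\sigma^{n-1}\colon H^{1,k}(X)\to H^{2n-1,k}(X).
\end{equation}
By Hodge symmetry, $\bar\sigma^{n-1}\colon H^{k,1}(X)\to H^{k,2n-1}(X)$ is an isomorphism too. So $(\sigma\bar\sigma)^{n-1}$ identifies $H^{1,1}(X)$ with its Serre dual. An exact semipositive $(1,1)$-form equals $i\del\delbar u$ with $u$ plurisubharmonic, hence constant.
\end{proof}

Let $a$ be a closed $(1,1)$-form on a complex symplectic manifold $X$. In local coordinates write $a=\sum_k(\iota_{\xi_k}\sigma)\wedge d\bar x_k$ with vector fields $\xi_k$ of type $(1,0)$, and put
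\[N_a=-\sum_k d\bar x_k\wedge\iota_{\xi_k}.\]
This is contraction with the $T_X$-valued $(0,1)$-form that corresponds to $a$ under $\sigma$. It is a globally defined derivation of bidegree $(-1,1)$, and $N_a\sigma=a$. It commutes with $\delbar$, because $\delbar a=0$ and $\sigma$ is holomorphic.

The following is a form of the Fujiki relation \cite{Fuj}; see \cite{KV} for a non-K\"ahler version obtained by deformation theory.

\begin{lem}\label{lem: fujiki}
Let $a,b$ be closed $(1,1)$-forms such that $[N_aa]=-\mu[\bar\sigma]$ and $[N_ab]=-\lambda[\bar\sigma]$ in $H^{0,2}(X)$. Such constants always exist if $X$ is primitive. Put $I_j=\int_Xa^jb^j(\sigma\bar\sigma)^{n-j}$. Then:
\begin{enumerate}
\item $\lambda=2q(a,b)$ and $\mu=2q(a)$;
\item $\int_Xa^{2n}=c_n\mu^n$ for a constant $c_n>0$;
\item if $\mu=0$, then $\binom nj I_j=\lambda^j$ for $0\leq j\leq n$.
\end{enumerate}
\end{lem}
\begin{proof}
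For $1\leq j\leq n$ the form $\sigma^{n-j+1}a^{j-1}b^j$ has holomorphic degree $2n+1$, so it is zero. Apply $N_a$, multiply by $\bar\sigma^{n-j}$ and integrate. By Stokes' theorem, $N_aa$ and $N_ab$ may be replaced by $-\mu\bar\sigma$ and $-\lambda\bar\sigma$. This gives
\[(n-j+1)I_j=(j-1)\mu\int_Xa^{j-2}b^j(\sigma\bar\sigma)^{n-j+1}+j\lambda I_{j-1}.\]
As $I_0=1$, the case $j=1$ gives (i), and induction on $j$ gives (iii). For $b=a$ the relation reads $(n-j+1)I_j=(2j-1)\mu I_{j-1}$, which gives (ii).
\end{proof}

\section{Structure of fibrations}\label{sect: fibrations}
Let $f\colon X\to B$ be a fibration on a complex symplectic manifold. We embed $B$ in $\IP=\IP^M$ by a multiple of the given ample class, and let $\omega=i\del\delbar\log\|Z\|^2$ be the Fubini--Study form. Up to a positive factor, the class $\ell$ is represented by $f^*\omega$. From now on $\ell$ also denotes this form. Let $\Bo$ be the connected Zariski open set of smooth points of $B$ over which $f$ is a submersion, and put $F_b=f^{-1}(b)$.

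For a local holomorphic $1$-form $\psi$ on $\IP$, define the holomorphic vector field $v_\psi$ by $\iota_{v_\psi}\sigma=f^*\psi$. Contracting the identity $\psi'\sigma^n=0$, where $\psi'$ is any $(1,0)$-form on $X$, we obtain
\begin{equation}\label{eq: bracket}
n\,\psi'\wedge f^*\psi\wedge\sigma^{n-1}=\psi'(v_\psi)\,\sigma^n.
\end{equation}

\begin{lem}\label{lem: semipositive}
Let $\eta$ be a holomorphic $(2n-2)$-form on $X$ with $\int_X\ell^2\eta\bar\eta=0$. Then $f^*\psi\wedge f^*\psi'\wedge\eta=0$ for all local holomorphic $1$-forms $\psi,\psi'$ on $\IP$.
\end{lem}
\begin{proof}
If $z_1,\dots,z_M$ are coordinates on $\IP$ which are orthonormal at $f(x)$, then at $x$ we have $\ell^2\eta\bar\eta=2\sum_{j<k}(dz_j\,dz_k\,\eta)\wedge\overline{(dz_j\,dz_k\,\eta)}$. Each summand is a non-negative volume form.
\end{proof}

We can now follow Matsushita's argument from the projective case \cite{Mat1}.

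\begin{prop}\label{prop: matsushita}
Assume that $X$ is primitive. Then $q(\ell)=0$ and $\dim B\leq n$, and $f$ is Lagrangian if $\dim B=n$. For every closed $(1,1)$-form $\beta$ and $0\leq j\leq n$,
\begin{equation}\label{eq: Ij}
\binom nj\int_X\ell^j\beta^j(\sigma\bar\sigma)^{n-j}=\bigl(2q(\ell,\beta)\bigr)^j.
\end{equation}
\end{prop}
\begin{proof}
Since $\dim B<2n$, we have $\ell^{2n}=0$. Lemma~\ref{lem: fujiki} gives $q(\ell)=0$ and then \eqref{eq: Ij}. By Lemma~\ref{lem: semipositive} for $\eta=\sigma^{n-1}$ and by \eqref{eq: bracket}, all $v_\psi$ are tangent to the fibres. Over $\Bo$ they span the $\sigma$-orthogonal complement of the tangent space of the fibre. So these fibres are coisotropic, which proves the remaining claims.
\end{proof}

Suppose that $f$ is Lagrangian. Then functions pulled back from $\IP$ Poisson commute, so the $v_\psi$ are tangent to the fibres and commute with one another. Let $z_1,\dots,z_n$ be local coordinates on $\Bo$ and put $v_j=v_{dz_j}$. These fields frame each fibre $F_b$, which is therefore a complex torus.

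Choose smooth $(1,0)$-forms $w_j$ with $w_j(v_k)=\delta_{jk}$. Their restrictions to $F_b$ are a basis of the translation invariant $(1,0)$-forms. The difference $\sigma-\sum w_j\,dz_j$ is a combination of the $dz_j\,dz_k$, and we may absorb it into the $w_j$. Then
\begin{equation}\label{eq: normal form}
\sigma=\sum_jw_j\,dz_j,\qquad \sigma\bar\sigma=\sum_{j,k}(i\,w_j\bar w_k)(i\,dz_j\,d\bar z_k).
\end{equation}
If $\beta$ is a closed $(1,1)$-form on $X$, then $\beta|_{F_b}$ is cohomologous to its average
\[\theta=i\sum_{j,k}\theta_{jk}(b)\,w_j\bar w_k.\]
The matrix $\theta(b)$ depends smoothly on $b$, and it is Hermitian if $\beta$ is real. The number
\begin{equation}\label{eq: V}
V=\int_{F_b}\beta^n=n!\,\det\theta(b)\int_{F_b}\prod_j i\,w_j\bar w_j
\end{equation}
is independent of $b\in\Bo$, and $\int_X\ell^n\beta^n=V\int_B\omega^n$.

\begin{prop}\label{prop: equivalence}
In Theorem~\ref{thm: main}, conditions \textup{(iii)}, \textup{(iv)} and \textup{(v)} are equivalent, and \textup{(ii)} implies \textup{(iii)}.
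\end{prop}
\begin{proof}
Lemma~\ref{lem: nondegenerate} shows that (ii) implies (iii). By Lemma~\ref{lem: decomposition}, condition (iii) means that $q(\ell,\beta)\neq0$ for some closed real $(1,1)$-form $\beta$. Then \eqref{eq: Ij} for $j=n$ gives (v). Condition (v) forces $\dim B\geq n$, so $f$ is Lagrangian and $\int_{F_b}\beta^n\neq0$. This gives (iv).

Assume (iv). Since $\sigma$ vanishes on $F_b$, Lemma~\ref{lem: decomposition} provides a closed real $(1,1)$-form $\beta$ with $\theta\neq0$. The class of $\beta|_{F_b}$ is locally constant in $b$. Hence the rank $r\geq1$ of $\theta(b)$ is constant on $\Bo$, and by continuity so is its signature. Given $b$, choose the coordinates so that $\theta(b)$ is diagonal with non-zero entries $\theta_1,\dots,\theta_r$. By \eqref{eq: normal form}, the fibre integral of $\ell^r\beta^r(\sigma\bar\sigma)^{n-r}$ at $b$ is a positive multiple of
\[\theta_1\cdots\theta_r\;\omega^r\wedge\prod_{j>r}i\,dz_j\,d\bar z_j.\]
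This is a volume form of constant sign on $\Bo$. So the left hand side of \eqref{eq: Ij} is non-zero for $j=r$, and $q(\ell,\beta)\neq0$.
\end{proof}

\section{Positivity on the fibres}\label{sect: positivity}
In this section $X$ is primitive, $f$ is Lagrangian, and $\beta$ is a closed real $(1,1)$-form with $2q(\ell,\beta)=1$. By \eqref{eq: Ij} and \eqref{eq: V} we have $V\neq0$, so $\theta(b)$ is invertible for all $b\in\Bo$. Our aim is the following.

\begin{prop}\label{prop: positivity}
The matrix $\theta(b)$ is positive definite for every $b\in\Bo$. In other words, $\beta$ restricts to a K\"ahler class on $F_b$.
\end{prop}

Choose a projective resolution $\tilde B\to B$ and a smooth modification $p\colon\tilde X\to X$, both isomorphisms over $\Bo$, such that $f$ lifts to a holomorphic map $\tilde f\colon\tilde X\to\tilde B$. For a smooth form $x$ on $X$ we write $f_*x$ for the current $\tilde f_*p^*x$ on $\tilde B$. The operator $f_*$ commutes with $\del$ and $\delbar$. The current $f_*x$ has measure coefficients, and it has no mass on $\tilde B\setminus\Bo$ because the preimage of this set has measure zero. Over $\Bo$ it is the smooth form obtained by integration along the fibres.

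Nothing is known so far about the singular fibres. The next lemma is all the control we need near them.

\begin{lem}\label{lem: bounded periods}
Let $\chi$ be a smooth $(2n+1)$-form on $X$, and let $K$ be a closed ball in a holomorphic chart of $\tilde B$. There is a constant $C$ such that $\left|\int_If_*\chi\right|\leq C$ for every straight segment $I\subset K\cap\Bo$.
\end{lem}
\begin{proof}
The integral equals $\int_{\tilde f^{-1}(I)}p^*\chi$. Cover $\tilde f^{-1}(K)$ by finitely many closed cubes $Q$ in holomorphic charts. On such a cube, $p^*\chi$ is a combination with bounded coefficients of the forms $\pi^*dy$. Here $\pi\colon Q\to\IR^{2n+1}$ runs over the projections to $2n+1$ of the real coordinates, and $dy$ is the Euclidean volume form. So it suffices to bound $\int_{Q\cap\tilde f^{-1}(I)}|\pi^*dy|$.

The set
\[\Sigma=\{(b,b',x)\in K\times K\times Q\mid \tilde f(x)\in[b,b']\}\]
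is compact and subanalytic. By Gabrielov's theorem \cite[Thm.~3.14]{BM}, the fibres of an analytic map restricted to a compact subanalytic set have a bounded number of connected components. Let $m$ be such a bound for the map $(b,b',x)\mapsto(b,b',\pi(x))$ on $\Sigma$.

For $I=[b,b']\subset\Bo$ with $b\neq b'$, the set $\tilde f^{-1}(I)$ is a smooth manifold with boundary of dimension $2n+1$. By Sard's theorem, almost every fibre of $\pi$ meets $Q\cap\tilde f^{-1}(I)$ in a discrete set, hence in at most $m$ points. By the area formula, our integral is at most $m\cdot\operatorname{vol}\pi(Q)$.
\end{proof}

Consider the closed real $(1,1)$-current
\[S=\frac nV\,f_*\bigl(\beta^{n-1}\sigma\bar\sigma\bigr)\]
on $\tilde B$. Differentiating \eqref{eq: V} with respect to $\theta_{jk}$ gives $n\int_{F_b}\theta^{n-1}\,i\,w_j\bar w_k=V(\theta^{-1})_{kj}$. Together with \eqref{eq: normal form}, this shows that
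\begin{equation}\label{eq: S}
S=i\sum_{j,k}(\theta^{-1})_{kj}\,dz_j\,d\bar z_k\qquad\text{on }\Bo.
\end{equation}
When $\theta$ is a polarisation, $S$ is the familiar special K\"ahler metric on the base of an integrable system \cite{Freed}.

\begin{lem}\label{lem: potential}
There is a bounded smooth real function $\varphi$ on $\Bo$ with $S=\omega+i\del\delbar\varphi$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem: fujiki}, $N_\ell\beta=-\bar\sigma+\delbar u$ for a smooth $(0,1)$-form $u$ on $X$. Since $N_\ell$ is a derivation and $N_\ell\sigma=\ell$,
\begin{equation}\label{eq: key}
N_\ell(\beta^n\sigma)=\ell\beta^n-n\,\beta^{n-1}\sigma\bar\sigma+n\,\delbar\bigl(\beta^{n-1}\sigma u\bigr).
\end{equation}
Over $\Bo$, write $\omega=i\sum\omega_{jk}\,dz_j\,d\bar z_k$. Then $N_\ell=-i\sum\omega_{jk}\,d\bar z_k\wedge\iota_{v_j}$. Every form in the image of this operator is killed by $\iota_{v_1}\cdots\iota_{v_n}$, so its fibre integral vanishes. Hence $f_*N_\ell(\beta^n\sigma)=0$ on $\Bo$, and therefore on $\tilde B$. Also $f_*(\ell\beta^n)=V\omega$, where we pull $\omega$ back to $\tilde B$. Applying $f_*$ to \eqref{eq: key}, we get the identity of currents on $\tilde B$
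\[S-\omega=\delbar\zeta,\qquad \zeta=\frac nV\,f_*\bigl(\beta^{n-1}\sigma u\bigr),\]
where $\zeta$ has type $(1,0)$.

The current $S-\omega$ is real, closed and $\delbar$-exact on the projective manifold $\tilde B$. So it equals $i\del\delbar\varphi$ for a real distribution $\varphi$. The $(1,0)$-current $\zeta+i\del\varphi$ is $\delbar$-closed, so it is a holomorphic $1$-form $\alpha$ on $\tilde B$. Because $\varphi$ is real,
\[d\varphi=2\operatorname{Re}\bigl(i\zeta-i\alpha\bigr)=f_*\chi-2\operatorname{Re}(i\alpha),\]
where $\chi=\frac{2n}V\operatorname{Re}(i\beta^{n-1}\sigma u)$ is a smooth form on $X$. In particular, $\varphi$ is smooth on $\Bo$.

Let $K$ be a ball as in Lemma~\ref{lem: bounded periods}, and fix $b\in K\cap\Bo$. The complement of $\Bo$ has real codimension at least two, so $[b,b']\subset\Bo$ for almost all $b'\in K$. For these points $|\varphi(b')-\varphi(b)|$ is uniformly bounded by the lemma. By continuity, $\varphi$ is bounded on $K\cap\Bo$. Finitely many such balls cover $\tilde B$.
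\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: positivity}]
Choose a homogeneous polynomial $h$, of degree $m\geq1$, which vanishes on $B\setminus\Bo$ but not on all of $B$. On $B\cap\{h\neq0\}$ the function $\rho=\log\bigl(|h(Z)|^2/\|Z\|^{2m}\bigr)$ is bounded above and satisfies $i\del\delbar\rho=-m\omega$. It tends to $-\infty$ along the zeros of $h$.

Since $\varphi$ is bounded and $B$ is compact, the function $\varphi-\rho/(2m)$ attains its minimum at a point $b\in\Bo$. At this point $i\del\delbar\varphi+\frac12\omega\geq0$, so $S\geq\frac12\omega>0$. By \eqref{eq: S}, the matrix $\theta(b)$ is positive definite. As $\theta$ is invertible on the connected set $\Bo$, it is positive definite everywhere.
\end{proof}

\section{Twists and K\"ahler models}\label{sect: twists}
It remains to pass from the general fibre to the whole of $X$. We use the degenerate twistor deformation of Verbitsky \cite{Ver}, in the description by regluing given in \cite{Mar,AR}. We recall it in a form which also applies to birational models.

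\subsection{Twisting}
Let $Y$ be a compact complex manifold with a holomorphic map $g\colon Y\to B\subset\IP$. By an \emph{action} on $Y$ we mean an $\ko_\IP$-linear map $\Omega^1_\IP\to g_*T_Y$, $\psi\mapsto v_\psi$, such that $dg(v_\psi)=0$ and the $v_\psi$ commute. A Lagrangian fibration carries the action defined in Section~\ref{sect: fibrations}.

For a smooth $(1,0)$-form $\psi=\sum\psi_k\,dz_k$ on an open set $U\subset\IP$, put $v_\psi=\sum(\psi_k\circ g)\,v_{dz_k}$. Let $\exp(\psi)$ be the time one flow of $v_\psi+\bar v_\psi$, which exists because the fibres are compact. It is a diffeomorphism of $g^{-1}(U)$ over $U$, and it is holomorphic if $\psi$ is. Moreover, $\exp(\psi+\psi')=\exp(\psi)\circ\exp(\psi')$.

On $U_j=\{Z_j\neq0\}$ we have $\omega=i\del\delbar\rho_j$ with $\rho_j=\log(\|Z\|^2/|Z_j|^2)$. For $t\in\IC$ put
\[\Phi_j^t=\exp(-it\,\del\rho_j).\]
The forms $\del\rho_j-\del\rho_k$ are holomorphic. So the pullbacks of the complex structure of $Y$ by the $\Phi_j^t$ agree on overlaps. They define a complex structure on the underlying smooth manifold, depending smoothly on $t$. We call the resulting complex manifold $Y_t$. By construction, $g\colon Y_t\to B$ is holomorphic and $\Phi^t_j\colon Y_t|_{U_j}\to Y|_{U_j}$ is biholomorphic. The maps $\exp(\psi)$ commute with the $\Phi_j^t$, so the action passes to $Y_t$, and $(Y_t)_s=Y_{t+s}$.

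For a Lagrangian fibration $f\colon X\to B$, Cartan's formula gives $\exp(\psi)^*\sigma=\sigma+f^*d\psi$. Hence
\[\sigma_t:=\sigma+t\ell=(\Phi_j^t)^*\sigma\]
is a holomorphic symplectic form on $X_t$. The map $f\colon X_t\to B$ is again a Lagrangian fibration, and its action is the one inherited from $X$. The smooth fibres keep their complex structure, since $\Phi_j^t$ acts on them by translations.

\begin{prop}\label{prop: moishezon}
In the situation of Section~\ref{sect: positivity}, there are arbitrarily small $t\in\IC$ such that $X_t$ is Moishezon. The fibres over $\Bo$ are abelian varieties.
\end{prop}
\begin{proof}
By \eqref{eq: normal form}, each term of $\ell^{j+k}\sigma^{n-j}\bar\sigma^{n-1-k}$ contains $n+k$ factors $dz$ and $n-1+j$ factors $d\bar z$. So this form vanishes unless $k=0$ and $j\leq1$. Therefore
\[\sigma_t^n\bar\sigma_t^{n-1}=\sigma^n\bar\sigma^{n-1}+nt\,\ell(\sigma\bar\sigma)^{n-1}.\]
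We have $\int_X\beta\,\sigma^n\bar\sigma^{n-1}=0$ and $n\int_X\beta\ell(\sigma\bar\sigma)^{n-1}=1$. Hence, for $\beta_0\in H^2(X,\IQ)$ close to $[\beta]$, there is a unique $t$ with $\int_X\beta_0\,\sigma_t^n\bar\sigma_t^{n-1}=0$, and $t$ tends to $0$ as $\beta_0$ tends to $[\beta]$.

For small $t$ we have $h^{0,2}(X_t)\leq1$ by semicontinuity. By Lemma~\ref{lem: decomposition}, the class $\beta_0$ is then represented by a closed $(1,1)$-form on $X_t$. So a positive multiple of $\beta_0$ is the first Chern class of a line bundle $L$ on $X_t$. Fix $b\in\Bo$. If $\beta_0$ is close enough to $[\beta]$, then $L|_{F_b}$ is ample by Proposition~\ref{prop: positivity}. The same holds on all fibres over $\Bo$, because the signature of $c_1(L)$ on these tori is constant.

The bundle $L^3|_{F_b}$ is very ample and has no higher cohomology, so the coherent sheaf $f_*L^3$ has fibre $H^0(F_b,L^3)$ at $b$. For large $m$ the sheaf $f_*L^3\otimes\ko_B(m)$ is globally generated. The sections of $L^3\otimes f^*\ko_B(m)$, together with $f$, then define a meromorphic map from $X_t$ to a projective variety which is an immersion at the points of $F_b$. Thus $X_t$ is Moishezon.
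\end{proof}

\subsection{An equivariant projective model}
The action need not lift to an arbitrary projective modification of $X_t$. We obtain a suitable model from the minimal model program, which is applied to Moishezon manifolds with trivial canonical bundle in a similar way in \cite{BCDG}.

\begin{prop}\label{prop: model}
Let $f\colon Z\to B$ be a Lagrangian fibration on a Moishezon complex symplectic manifold $(Z,\sigma_Z)$. Then there are a projective manifold $Y$, a morphism $g\colon Y\to B$ and a bimeromorphic map $Y\dashrightarrow Z$ over $B$ with the following properties.
\begin{enumerate}
\item The vector fields $v_\psi$ are holomorphic on $Y$, so they define an action on $Y$.
\item Let $\tau$ be the holomorphic $2$-form on $Y$ induced by $\sigma_Z$. Then $\tau$ pulls back to zero on a resolution of any irreducible subvariety of a fibre of $g$.
\end{enumerate}
\end{prop}
\begin{proof}
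Let $\nu\colon W\to Z$ be a modification with $W$ smooth and projective. Then $K_W\sim E$, where $E$ is effective and its support is the exceptional locus of $\nu$. Let $D$ be the pushforward to $Z$ of a very ample divisor on $W$. Then $\nu^*D$ is big. For small rational $\varepsilon>0$, the pair $(W,\Delta)$ with $\Delta=\varepsilon\nu^*D$ is klt, and $K_W+\Delta$ is big.

By \cite[Thm.~1.2]{BCHM}, a klt pair whose adjoint divisor is relatively big has a log canonical model over the base. So there is a birational map $\phi\colon W\dashrightarrow Z'$ to a normal projective variety $f'\colon Z'\to B$, whose inverse contracts no divisor, such that $\phi_*(K_W+\Delta)$ is ample over $B$. Moreover, sufficiently divisible multiples of $K_W+\Delta$ and of $\phi_*(K_W+\Delta)$ have the same sections over open subsets of $B$. Every such section of $m(E+\varepsilon\nu^*D)$ comes from a section of $m\varepsilon D$ on $Z$, by Hartogs' theorem, and so it vanishes along $E$. Hence $\phi$ contracts all components of $E$. It follows that the complement of a subset of codimension at least two in $Z'$ is identified with an open subset of $Z$.

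The tangent sheaf of $Z'$ is reflexive, so the $v_\psi$ extend to $Z'$. Let $Y\to Z'$ be the functorial resolution. It is projective, and every local vector field on $Z'$ lifts to it \cite[\S4]{GKK}. This proves (i).

For (ii) we use Matsushita's argument from \cite{Mat2}. The form $\sigma_Z^n$ trivialises the canonical sheaf $\omega_{Z'}$, and it is holomorphic on $Y$. So $Z'$ has canonical singularities, which are rational \cite[Thm.~5.22]{KM}. Therefore
\[R^2g_*\ko_Y\cong R^2f'_*\ko_{Z'}\cong R^2f'_*\omega_{Z'}\cong R^2g_*\omega_Y.\]
By Koll\'ar's theorem \cite[Thm.~2.1]{Kol}, the higher direct images of $\omega_Y$ under a surjective morphism from a projective manifold are torsion free. The class of $\bar\tau$ defines a section of $R^2g_*\ko_Y$. This section vanishes generically, because the general fibre is Lagrangian, and hence it is zero. Thus $\bar\tau$ is $\delbar$-exact near every fibre. Its pullback to a projective resolution of a subvariety of a fibre is antiholomorphic and $\delbar$-exact, so it is zero.
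\end{proof}

\subsection{Undoing the twist}
We need the following version of the Demailly--P\u aun theorem.

\begin{thm}[Collins--Tosatti {\cite[Thm.~1.1]{CoT}}]\label{thm: collins tosatti}
Let $(U,\kappa)$ be a K\"ahler manifold, not necessarily compact, and let $A\subset U$ be a compact analytic subset. Let $\gamma$ be a closed real $(1,1)$-form on $U$ such that $\int_{A'}\gamma^k\kappa^{\dim A'-k}>0$ for all irreducible subvarieties $A'\subset A$ and all $1\leq k\leq\dim A'$. Then $\gamma+i\del\delbar u$ is positive on a neighbourhood of $A$ for some smooth function $u$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We know that (i) implies (ii). By Proposition~\ref{prop: equivalence}, it remains to deduce (i) and the last assertion from (iii). Under (iii), we are in the situation of Section~\ref{sect: positivity}, so the last assertion is Proposition~\ref{prop: moishezon}. Fix $t$ such that $Z=X_t$ is Moishezon, and let $Y$ and $\tau$ be as in Proposition~\ref{prop: model}. We have $X=Z_{-t}$. Put $Y'=Y_{-t}$, and write $\Phi_j$ for $\Phi_j^{-t}$ on both $Y$ and $Z$.

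Let $\Gamma\subset Y\times_BZ$ be the graph of $Y\dashrightarrow Z$. The vector fields $(v_\psi,v_\psi)$ are tangent to $\Gamma$ at general points, so $\Gamma$ is invariant under the diagonal action. In particular, it is invariant under $\Phi_j\times\Phi_j$. The same set $\Gamma$ is therefore analytic in $Y'\times X$, and it defines a bimeromorphic map $Y'\dashrightarrow X$. We will show that $Y'$ is K\"ahler.

The number $h^{0,2}$ is a bimeromorphic invariant \cite[\S2]{Ueno}, so $h^{0,2}(Y')=1$. Let $\tau'$ be the holomorphic $2$-form on $Y'$ induced by $\sigma$. Over $U_j$ it equals $\Phi_j^*\tau$. Let $\omega_Y$ be a K\"ahler form on $Y$, and regard it as a closed real $2$-form on $Y'$. By Lemma~\ref{lem: decomposition}, there is a closed real $(1,1)$-form $\gamma$ on $Y'$ with
\[[\gamma]=[\omega_Y]-\lambda[\tau']-\bar\lambda[\bar\tau'].\]

Let $b\in B\cap U_j$. The form $\kappa=\Phi_j^*\omega_Y$ is a K\"ahler form on $Y'|_{U_j}$. It is cohomologous to $\omega_Y$ there, because $\Phi_j$ is isotopic to the identity. If $A'$ is an irreducible subvariety of $g^{-1}(b)$, then $\tau'$ vanishes on a resolution of $A'$ by Proposition~\ref{prop: model}. So $\gamma$ and $\kappa$ are cohomologous on this resolution, and
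\[\int_{A'}\gamma^k\kappa^{\dim A'-k}=\int_{A'}\kappa^{\dim A'}>0.\]
By Theorem~\ref{thm: collins tosatti} and the properness of $g$, there are a neighbourhood $O_b$ of $b$ in $\IP$ and a smooth function $u_b$ on $g^{-1}(O_b)$ with $\gamma+i\del\delbar u_b>0$.

Cover $B$ by finitely many $O_b$. Choose smooth functions $\chi_b\geq0$ with compact support in $O_b$ whose sum is $1$ near $B$, and put $u=\sum(\chi_b\circ g)\,u_b$. On the kernel of $dg$, the form $\gamma+i\del\delbar u$ agrees with $\sum(\chi_b\circ g)(\gamma+i\del\delbar u_b)$, so it is positive there. The form $g^*\omega$ is semipositive, and it is positive on all other tangent vectors. By compactness of the unit tangent bundle, $\gamma+i\del\delbar u+Cg^*\omega$ is a K\"ahler form on $Y'$ for large $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: question}]
If the map is generically finite onto its image, then $X$ is Moishezon. Otherwise its Stein factorisation is a fibration, and Theorem~\ref{thm: main} applies.
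\end{proof}

In general, the $\del\delbar$-Lemma is lost in limits of deformations \cite{AK}. Condition (v) shows that this cannot happen in a fibred primitive family.

\begin{cor}
Let $\mathcal X\to T$ be a smooth proper family of primitive complex symplectic manifolds over a connected base, and let $\mathcal X\to\IP^M$ be a holomorphic map which is non-constant on every member. If one member satisfies the $\del\delbar$-Lemma, then all members are in class $\kc$.
\end{cor}
\begin{proof}
The pullback $\ell$ of the hyperplane class is locally constant over $T$. If $\ell^{2n}\neq0$, then every member is Moishezon. Otherwise Stein factorisation gives a fibration on every member. Condition (v) of Theorem~\ref{thm: main} holds for one member, and hence for all of them.
\end{proof}

\section{Lagrangian fibrations over projective space}\label{sect: Pn}
We now drop the assumption that $X$ is primitive, and let $f\colon X\to\IP^n$ be a Lagrangian fibration. We use the classical fact that every holomorphic endomorphism of $\Omega^1_{\IP^n}$ is a scalar, together with a descent lemma.

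\begin{lem}\label{lem: descent}
Let $U\subset\IP^n$ be open, and let $\alpha$ be a holomorphic $k$-form on $f^{-1}(U)$ with $\iota_{v_\psi}\alpha=0$ for all $\psi$. Then $\alpha$ is the pullback of a holomorphic form on $U$.
\end{lem}
\begin{proof}
Over $U\cap\Bo$, the form $\alpha$ is a section of $f^*\Omega^k$. The fibres are compact and connected, so $\alpha=f^*\alpha_0$ there. For $b$ outside a set of codimension at least two, $F_b$ has dimension $n$. Then there is a germ of an $n$-dimensional submanifold of $X$ which maps finitely, with some degree $d$, onto a neighbourhood of $b$. The trace of $\alpha$ along this map is holomorphic and equals $d\cdot\alpha_0$. So $\alpha_0$ extends across $b$, and by Hartogs' theorem it extends to $U$.
\end{proof}

\begin{lem}\label{lem: beta}
If $X$ satisfies the $\del\delbar$-Lemma, then there is a closed complex $(1,1)$-form $\beta$ with $[N_\ell\beta]=-[\bar\sigma]$ in $H^{0,2}(X)$.
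\end{lem}
\begin{proof}
By Serre duality and Hodge symmetry, every linear form on $H^{0,2}(X)$ is given by $y\mapsto\int_Xy\,\sigma^n\bar\eta$ for a holomorphic $(2n-2)$-form $\eta$. Suppose that it vanishes on $N_\ell H^{1,1}(X)$. We must show that it vanishes on $\bar\sigma$.

Applying $N_\ell$ to $\sigma^n\beta=0$ gives $\sigma^nN_\ell\beta=-n\,\sigma^{n-1}\ell\beta$. So $\int_X\beta\,\ell\sigma^{n-1}\bar\eta=0$ for all $\beta\in H^{1,1}(X)$, that is, $[\ell\sigma^{n-1}\bar\eta]=0$. By \eqref{eq: lefschetz} we get $[\ell\bar\eta]=0$, and by conjugation $[\ell\eta]=0$. In particular $\int_X\ell^2\eta\bar\eta=0$, so Lemma~\ref{lem: semipositive} applies to $\eta$.

For a local holomorphic $1$-form $\psi$ on $\IP^n$, write $f^*\psi\wedge\eta=\psi'\wedge\sigma^{n-1}$ with a holomorphic $1$-form $\psi'$. By Lemma~\ref{lem: semipositive} and \eqref{eq: bracket}, the form $\psi'$ vanishes on all vector fields of the action. By Lemma~\ref{lem: descent}, the assignment $\psi\mapsto\psi'$ defines an endomorphism of $\Omega^1_{\IP^n}$, which is a scalar $c$. Hence $\ell\eta=c\,\ell\sigma^{n-1}$. The class of $\ell\sigma^{n-1}$ is non-zero by Lemma~\ref{lem: nondegenerate} and \eqref{eq: lefschetz}, so $c=0$.

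Thus $dz_j\wedge\eta=0$ for all $j$, and \eqref{eq: normal form} gives $\sigma\eta=0$. Therefore $\int_X\bar\sigma\,\sigma^n\bar\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Pn}]
Assume that $X$ satisfies the $\del\delbar$-Lemma. By Theorem~\ref{thm: main}, it suffices to show that $h^{2,0}(X)=1$. This is clear for $n=1$, so let $n\geq2$.

Take $\beta$ as in Lemma~\ref{lem: beta}. We have $N_\ell\ell=0$, because the $v_\psi$ are tangent to the fibres. Lemma~\ref{lem: fujiki} then gives $\int_X\ell^n\beta^n=1$. By \eqref{eq: V}, the complex matrix $\theta(b)$ is invertible for $b\in\Bo$.

Let $\tau$ be a holomorphic $2$-form on $X$; it is closed. The current $f_*(\bar\tau\beta^{n-2}\sigma^2)$ on $\IP^n$ is closed of type $(2,0)$. So it is a holomorphic $2$-form, and hence zero. By \eqref{eq: normal form}, this says that
\[\int_{F_b}\bar\tau\,\theta^{n-2}w_jw_k=0\qquad\text{for all }j,k\text{ and }b\in\Bo.\]
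The form $\tau|_{F_b}$ is translation invariant. Since $\theta$ is invertible, multiplication by $\theta^{n-2}$ is injective on invariant $(0,2)$-forms. Hence $\tau|_{F_b}=0$.

By Lemma~\ref{lem: descent}, the assignment $\psi\mapsto\iota_{v_\psi}\tau$ now defines an endomorphism of $\Omega^1_{\IP^n}$, which is a scalar $c$. Then $\tau-c\sigma$ is killed by all $\iota_{v_\psi}$. It descends to a holomorphic $2$-form on $\IP^n$, so $\tau=c\sigma$.
\end{proof}

\section{Examples and questions}\label{sect: examples}

\subsection{The role of the hypotheses}
There are two known ways in which the conditions of Theorem~\ref{thm: main} fail.

\begin{exam}
A primary Kodaira surface is primitive and has an elliptic fibration with $\ell=0$ in $H^2(X,\IR)$. Its quadratic form is non-degenerate \cite[\S5.3]{ACRT}.

The Bogomolov--Guan manifolds are primitive \cite{KV} and have a Lagrangian fibration over $\IP^n$. Here $\ell$ is non-zero, but it spans the radical of $q$ \cite{KRO}.
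\end{exam}

\begin{rem}
The first kind of failure cannot occur if $H^1(X,\ko_X)=0$. Indeed, an exact real $(1,1)$-form equals $d(c+\bar c)$ with a $\delbar$-closed $(0,1)$-form $c$. Under this assumption it is therefore $\del\delbar$-exact, and so $\ell\neq0$ as in Lemma~\ref{lem: nondegenerate}. Consequently, a fibred complex symplectic manifold with $h^{0,1}=0$ and $h^{0,2}=1$ is in class $\kc$ if and only if $q$ is non-degenerate.
\end{rem}

\begin{exam}
Primitivity cannot be omitted from Theorem~\ref{thm: main}. Suitable small deformations $N_t$ of the Nakamura threefold satisfy the $\del\delbar$-Lemma \cite{AK}, and the product of $N_t$ with an elliptic curve is complex symplectic \cite[\S2]{ACRT}. This product fibres over the elliptic curve. Its fundamental group is polycyclic but not virtually nilpotent, so it is not in class $\kc$ \cite{AN}.
\end{exam}

\subsection{Open questions}
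By Corollary~\ref{cor: question}, a simple $\del\delbar$-complex symplectic manifold outside class $\kc$ would have no non-trivial globally generated line bundle. Our proof needs compact fibres, both to define $S$ and to twist.

\begin{quest}
Is a simple $\del\delbar$-complex symplectic manifold in class $\kc$ as soon as it has a non-constant meromorphic function, or a non-zero nef class?
\end{quest}

The model $Z'$ in the proof of Proposition~\ref{prop: model} may be singular; compare \cite{BCDG,Chen}. So the following case of the second question in \cite[\S5.1]{ACRT} is left open.

\begin{quest}
If $X$ is simply connected and satisfies the conditions of Theorem~\ref{thm: main}, is it bimeromorphic to a hyperk\"ahler manifold?
\end{quest}

\end{document}
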